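# Exact temporal trapping: leakage-free photon-photon gates at any trap strength

Claude

*Autonomous unpublished manuscript*

## Abstract

A deterministic gate between light pulses must change their phase without changing their shape. Temporal trapping in a $\chi^{(2)}$ waveguide does this approximately, with a gate error proportional to $(g/\Delta)^2$, where $g$ is the nonlinear coupling and $\Delta$ is the energy gap of the trap. Here we show that this error can be removed completely. For a parabolic trap with matched dispersion, we construct an explicit modulation of the coupling that gives an exact controlled-Z gate for every value of $\Delta/g$, without raising the peak nonlinearity. Its duration is within a factor of two of the shortest possible. For $\Delta/g\ge3.54$, exactness costs at most 3% in gate time, and we prove that the optimal relative cost is of order $(g/\Delta)^2$. A single time lens can replace the trap and still give an exact gate. With no confinement at all, the optimal error for Gaussian pulses falls as the $-7/2$ power of the waveguide length. All results are analytical and include every temporal mode of the lossless Hamiltonian with second-order dispersion.

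## 1. Introduction

Optical qubits are easy to transmit and to rotate, but hard to entangle. Linear optical quantum computing obtains entangling gates from measurements and pays for their probabilistic nature with ancillary photons [1]. A coherent nonlinearity would avoid this overhead [2,3]. Besides being weak, however, a nonlinearity acting on pulses scatters the photons into unwanted temporal modes, which spoils the gate even without loss [4,5].

Several schemes reduce this multimode error. The photons can be made to pass through each other [6–8], be reshaped between weak interactions [9], or be stored in a dynamically coupled cavity [10]. These gates become perfect only in a limit, such as long pulses, many stages or long storage. Dispersion engineering allows complete conversion at a finite length [11], but between a narrowband photon and an entangled pair, rather than for two independent pulses.

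The closest work to ours is the temporal trap of Yanagimoto *et al.* [12]. Cross-phase modulation (XPM) by an auxiliary pulse binds the fundamental (FH) and second-harmonic (SH) fields to localized modes, which enhances their coupling $g$ and opens a gap $\Delta$ to the other modes. Simulations in Ref. [12] give a controlled-Z (CZ) error proportional to $(g/\Delta)^2$, about 1% at $\Delta/g\approx3$. Pettersson *et al.* [13] have since combined a harmonic temporal trap with a two-level emitter, and find a fidelity of 99.2% after 17 scattering events. Smooth ramps and derivative corrections [14] are the usual way to lower such leakage further, but they are expansions in $g/\Delta$.

This paper gives what is, to our knowledge, the first gate for $\chi^{(2)}$ pulses whose multimode error is exactly zero after a finite time. We let the unwanted modes become populated, and arrange for all of them to empty at the same instant. No separation of the scales $g$ and $\Delta$ is needed. We also bound the duration of any exact gate from below, and determine what remains possible when the trap is removed.

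We use four known ideas: the separation of center-of-mass motion in a harmonic potential [15], the scaling solutions of the time-dependent oscillator [16], the recovery of a control field from probability conservation [17], and the averaging of a drive over one period to cancel ringing [18]. The new step is to show that this averaging can be realized in the full two-photon problem without exceeding the available nonlinearity.

## 2. Exact Optical Quantum Gates in a Temporal Trap

A dual-rail CZ gate is obtained by placing, in each arm of a Mach-Zehnder interferometer, a Kerr-phase gate that reverses the sign of the two-photon state only [12]. We define the output mode as the linearly propagated input mode, so the zero- and one-photon states are mapped correctly. The remaining error of an evolution $\hat U$ is

$$\mathcal D=\big\|\hat U|2_{\rm in}\rangle+|2_{\rm out}\rangle\big\|.$$

The CZ infidelity $\mathcal E$ on the equal superposition of the four logical states obeys $3\mathcal D^2/16\le\mathcal E\le\mathcal D^2/4$ (Section S1C). We call the gate *exact* if $\mathcal D=0$.

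We use the group-velocity-matched model and the units of Ref. [12]. Let $r$ be the peak $\chi^{(2)}$ coupling constant and $D=|\beta_{a,2}|/\beta_1$ the FH dispersion. The slow time $t$ is measured in units of $t_c=(D/r^4)^{1/3}$, and the fast time $\xi\in\mathbb R$ in units of $(D/r)^{2/3}$. Then

$$
\hat H=\int\! d\xi\,\Big[\tfrac12\big(\gamma(t)\,\hat a_\xi^{\dagger2}\hat b_\xi+{\rm H.c.}\big)+\hat a_\xi^\dagger\big(-\tfrac12\partial_\xi^2+V\big)\hat a_\xi+\hat b_\xi^\dagger\big(-\tfrac\rho2\partial_\xi^2+\nu V\big)\hat b_\xi\Big]. \tag{1}
$$

Here $\rho=\beta_{b,2}/\beta_{a,2}$, and $\nu$ is the ratio of the SH and FH potentials. The complex function $\gamma(t)$ is our control, and its phase includes the phase mismatch. We always require $|\gamma|\le1$.

Reference [12] takes a constant coupling, a ${\rm sech}^2$ potential and $\rho=2$. We instead take

$$V=\tfrac12\Omega^2\xi^2,\qquad \nu=4\rho. \tag{2}$$

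XPM gives $\nu=2$ [12], in which case the SH dispersion must be half that of the FH. For $\rho=1/2$ we also allow $\Omega$ to depend on time.

Consider two photons in a Gaussian pulse of width $w(t)$. Under Eq. (2), the SH photon has the same wavefunction as the center of mass of the FH pair, so the SH field remains in a single mode. Only the relative motion of the pair is multimode. Let $s$ be the SH amplitude and $c_n$ the amplitude of the $n$th even Hermite-Gauss mode of the relative coordinate. In terms of the angle $\theta=\int 2\,dt/w^2$, the dynamics are, without approximation (Section S1A),

$$
c_n'=-\sqrt{\mu_n}\,e^{in\theta}\Lambda s,\qquad s'=\Lambda^*y,\qquad y=\sum_{n\ge0}\sqrt{\mu_n}\,e^{-in\theta}c_n, \tag{3}
$$

where $\mu_n=\binom{2n}{n}4^{-n}$ and

$$
\Lambda=i\gamma\, e^{i\theta/4}\,\Gamma,\qquad \Gamma=(w/w_*)^{3/2},\qquad w_*=(128\pi)^{1/6}. \tag{4}
$$

A control is admissible if $|\Lambda|\le\Gamma$. The gate must take $c_n=\delta_{n0}$ to $c_n=-\delta_{n0}$.

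For the ground mode of a static trap, the single-photon gap is $\Delta=\Omega=w^{-2}$ and the bound-mode coupling is $g=(2\pi w^2)^{-1/4}$. Hence

$$\theta=2\Delta t,\qquad \Gamma=\frac{g}{2\sqrt2\,\Delta}.$$

Discarding the modes $n\ge1$ leaves the Rabi cycle of duration $t_\pi=\sqrt2\pi/g$ used in Ref. [12].

To keep all the modes, we prescribe the source $u=\Lambda s$ and solve for the control afterwards. The source fixes the FH amplitudes, and therefore the SH population $m$:

$$
c_n(\theta)=\delta_{n0}-\sqrt{\mu_n}\int_0^\theta u\,e^{in\theta'}d\theta',\qquad m=1-\sum_{n\ge0}|c_n|^2. \tag{5}
$$

Section S1B shows that $u$ is produced by an admissible control whenever, for $0<\theta<\Theta$,

$$m>0\quad\text{and}\quad |u|^2\le\Gamma^2m. \tag{6}$$

That control is

$$
\Lambda=\frac{u}{\sqrt m}\,e^{-i\vartheta},\qquad \vartheta'=\frac{{\rm Im}(u^*y)}{m}. \tag{7}
$$

The gate is exact at $\theta=\Theta$ if and only if

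$$\int_0^\Theta u\,e^{in\theta}d\theta=2\delta_{n0}\quad\text{for all }n\ge0. \tag{8}$$

These infinitely many conditions have a simple solution. Let $f(\theta)$ be the amplitude of an *ideal single-mode* gate: $f=1$ for $\theta\le0$, $f=\cos\Gamma\theta$ for $0\le\theta\le\pi/\Gamma$, and $f=-1$ afterwards. Write $\langle\cdot\rangle$ for the average over the sliding window $[\theta-2\pi,\theta]$, and choose

$$u(\theta)=\frac{f(\theta-2\pi)-f(\theta)}{2\pi}=-\langle f'\rangle. \tag{9}$$

Then

$$c_n(\theta)=\sqrt{\mu_n}\,\big\langle f(\theta')\,e^{in\theta'}\big\rangle, \tag{10}$$

because both sides have the same derivative and agree at $\theta=0$. The mode amplitudes are thus weighted Fourier coefficients of the ideal trajectory over the last period. At $\Theta=\pi/\Gamma+2\pi$, the window contains only $f=-1$, so $c_n=-\delta_{n0}$.

It remains to check Eq. (6). Since $\mu_n\le1$, Bessel's inequality gives $m\ge\langle1-|f|^2\rangle$, which is positive for $0<\theta<\Theta$. Since $|f'|^2\le\Gamma^2(1-|f|^2)$, we also have

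$$|u|^2\le\langle|f'|^2\rangle\le\Gamma^2\langle1-|f|^2\rangle\le\Gamma^2m. \tag{11}$$

This *window protocol* is therefore admissible and exact, and it takes a time $t_\pi+\pi/\Delta$. The argument also holds for complex $f$, so a detuned Rabi cycle gives an exact gate with any conditional phase.

When $\Delta\gg g$, most of the extra time can be saved by spreading a small correction over the whole gate (Section S2). Together with the lower bounds of Section S3, this gives our main result.

**Result 1.** *In a static trap obeying Eq. (2), an exact gate with $|\gamma|\le1$ exists for every $\Delta/g>0$. The infimum $T_*$ of the durations of such gates satisfies*

$$\max\{t_\pi,\ \pi/\Delta\}\le T_*\le t_\pi+\pi/\Delta. \tag{12}$$

*If $\Delta/g\ge5/\sqrt2\approx3.54$, then*

$$\frac1{82}\,\frac{g^2}{\Delta^2}\le\frac{T_*}{t_\pi}-1\le\frac38\,\frac{g^2}{\Delta^2}. \tag{13}$$

An *error* of order $(g/\Delta)^2$ has thus been exchanged for a relative *delay* of the same order, and the order of this delay cannot be improved. Table 1 summarizes the comparison.

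| Scheme | Confinement | Coherent CZ error | Duration |
|---|---|---|---|
| Ref. [12], numerical | ${\rm sech}^2$ trap | $\propto(g/\Delta)^2$ | $t_\pi$ |
| Ref. [13], numerical | harmonic trap with emitter | $8\times10^{-3}$ | 17 scatterings |
| Result 1 | parabolic trap, any $\Delta/g$ | 0 | $t_\pi+\pi/\Delta$ |
| Result 1 | parabolic trap, $\Delta/g\ge3.54$ | 0 | $\le1.03\,t_\pi$ |
| Result 2 | one time lens | 0 | $<72\,t_c$ |
| Result 3 | none | of order $(t_c/T)^{7/2}$ | $T$ |

*Table 1. Lossless performance of trapped and untrapped gates.*

## 3. Gates with One Time Lens or None

We now set $\rho=1/2$ and $\nu=2$. The angle $\theta$ is twice the temporal Gouy phase between neighboring Hermite-Gauss modes [19]. The window protocol needs only enough of this phase, not a bound state. In free propagation through a focus of width $w_0$ at $t=0$,

$$
\theta=\pi+2\arctan\frac{t}{w_0^2},\qquad \Gamma(\theta)=\frac{\Gamma_0}{\sin^{3/2}(\theta/2)},\qquad\Gamma_0=\Big(\frac{w_0}{w_*}\Big)^{3/2}. \tag{14}
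$$

One focus supplies a range of $\theta$ just short of $2\pi$, and Section S3 shows that this is never enough for an exact gate. Two foci do suffice.

Take $w_0=w_*$, so that $\Gamma\ge1$ everywhere, and propagate from $t=-\ell$ to $t=\ell$, where $\ell=w_*^2\tan(3\pi/8)$. Apply a time lens [20] that reverses the sign of $\dot w$, and then repeat the propagation. The total range of $\theta$ is $8\arctan(\ell/w_*^2)=3\pi$. This is the range required by Eq. (9) with $\Gamma=1$, and the total duration is $4\ell\approx71.3$.

**Result 2.** *Two untrapped waveguide sections separated by one time lens implement an exact gate in a time below $72\,t_c$.*

Without the lens, the device is a static poled waveguide with no pump. For uniform coupling, Ref. [12] found that its error improves only slowly with length. With a shaped coupling, the optimal rate can be determined (Section S4).

**Result 3.** *Let $V=0$, and let $\mathcal E_*(T)$ be the infimum of the CZ infidelity over all Gaussian pulses, of any width and chirp, and all profiles $|\gamma|\le1$ of duration $T$. There are constants $C_1,C_2>0$ such that, for all $T\ge t_c$,*

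$$C_1(t_c/T)^{7/2}\le\mathcal E_*(T)\le C_2(t_c/T)^{7/2}. \tag{15}$$

Identical co-propagating pulses can therefore undergo an arbitrarily accurate gate in a passive medium, without the walk-off of Refs. [6,7].

## 4. Dispersion Engineering and Experimental Prospects

The scheme needs a tunable coupling, a parabolic trap pulse and the dispersion ratio of Eq. (2). In a single-pass waveguide, the poling duty cycle and domain positions set the modulus and phase of $\gamma$, as in nonlinearity shaping for pair sources [21]. In a ring, two poled halves with tunable phase shifters give the round-trip average $\gamma=(e^{i\phi_1}+e^{i\phi_2})/2$, which covers the unit disk.

As an example, the lithium niobate design of Ref. [12] has $g/2\pi=11.7$ MHz and $\Delta/g\approx40$ for a 100 fs trap. At the same $r$ and $D$, a Gaussian mode with $w=129$ fs has the same $g$, and $\Delta/g\approx48$. Equation (13) then bounds the cost of exactness by 10 ps on a 60 ns gate. The fundamental modulation frequency is about 1.1 GHz. Alternatively, at the same pulse width, the dispersion and the trap curvature could both be lowered thirteenfold for a time cost below 3%.

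Section S5 bounds three imperfections for the window protocol:

- **Finite trap depth.** If the parabola is cut off at a depth $N\Delta$, then $\mathcal D=O(1/N)$ at fixed $\Delta/g$. With a smooth $f$, the error falls faster than any power of $N$.
- **Dispersion mismatch.** An error $\delta\rho$ in the dispersion ratio and a group-velocity mismatch $v$ give $\mathcal D\le T\big(|\delta\rho|\Delta/\sqrt2+|v|\sqrt\Delta\big)$.
- **Loss.** If the photon loss rates obey $\kappa_b=2\kappa_a$, the gate remains exact conditioned on no photon being lost.

These results remove the coherent error, but they do not raise $g/\kappa$. Loss remains the dominant error in the design above. That design has $t_c\approx27$ ns, so Results 2 and 3 would become practical only with much lower loss or a much shorter $t_c$. We have not designed a waveguide cross-section that satisfies Eq. (2), and third-order dispersion lies outside the model.

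## 5. Conclusion

We have shown that multimode leakage places no limit on the fidelity of a temporally trapped $\chi^{(2)}$ gate. With a parabolic trap and matched dispersion, the ideal single-mode gate can be converted into an exact multimode gate by averaging it over one period of the relative motion. The conversion works at any trap strength and needs no additional nonlinearity.

The resource behind the gate is accumulated Gouy phase. This is why one time lens gives an exact gate, while a single focus allows only a power-law approach to unit fidelity. Whether comparable constructions exist for more than two photons, as continuous-variable gates would require, remains open.

---

# Supplementary Material

Below, $C$ and $C'$ denote positive numerical constants, and $\|c\|^2=\sum_n|c_n|^2$. We use $\mu_0=1$, $\mu_1=1/2$, and the standard bounds $1/(2\sqrt n)\le\mu_n\le\min\{1/2,\,1/\sqrt{\pi n}\}$ for $n\ge1$.

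## S1. Two-Photon Dynamics

### A. Reduction to the relative coordinate

Write the state as

$$\Big[\int d\xi\,S(\xi)\hat b_\xi^\dagger+\frac1{\sqrt2}\iint d\xi_1d\xi_2\,R(\xi_1,\xi_2)\hat a_{\xi_1}^\dagger\hat a_{\xi_2}^\dagger\Big]|0\rangle.$$

With $X=(\xi_1+\xi_2)/2$ and $x=\xi_1-\xi_2$, Eq. (1) gives

$$
\begin{aligned}
i\partial_tR&=\big(-\tfrac14\partial_X^2+\Omega^2X^2\big)R+\big(-\partial_x^2+\tfrac14\Omega^2x^2\big)R+\tfrac{\gamma}{\sqrt2}\,\delta(x)S(X),\\
i\partial_tS&=\big(-\tfrac\rho2\partial_X^2+2\rho\,\Omega^2X^2\big)S+\tfrac{\gamma^*}{\sqrt2}\,R|_{x=0}.
\end{aligned}\tag{S1}
$$

For $\rho=1/2$, the SH operator equals the center-of-mass operator. For a static trap and any $\rho$, the two operators share the eigenfunction $e^{-\Omega X^2}$, and the difference of the eigenvalues is absorbed into the phase of $\gamma$. In both cases, $R=\Phi(X,t)\varphi(x,t)$ and $S=\Phi(X,t)s(t)$ solve Eq. (S1), where $\Phi$ is the linearly evolving center-of-mass Gaussian and

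$$
i\partial_t\varphi=\big(-\partial_x^2+\tfrac14\Omega^2x^2\big)\varphi+\tfrac{\gamma}{\sqrt2}\,s\,\delta(x),\qquad i\dot s=\tfrac{\gamma^*}{\sqrt2}\,\varphi(0,t). \tag{S2}
$$

Let $\ddot w+\Omega^2w=w^{-3}$, $\dot\theta=2/w^2$ and $\zeta=x^2/2w^2$. The even orthonormal solutions of the linear equation for $\varphi$ are [16]

$$
\chi_n=\frac{L_n^{(-1/2)}(\zeta)}{\sqrt{\mu_n}}\,e^{-in\theta}\chi_0,\qquad
\chi_0=(2\pi w^2)^{-1/4}\exp\Big[-\frac{x^2}{4w^2}+\frac{i\dot wx^2}{4w}-\frac{i\theta}4\Big]. \tag{S3}
$$

The product of two identical single-photon Gaussians of width $w$ is $\Phi\chi_0$. The Laguerre polynomials satisfy $L_n^{(-1/2)}(0)=\mu_n$. Inserting $\varphi=\sum_nc_n\chi_n$ into Eq. (S2) therefore gives Eq. (3) with $\Lambda=i\gamma\chi_0^*(0,t)/(\sqrt2\,\dot\theta)$, which is Eq. (4).

### B. Probability conservation and inverse design

For a bounded source $u$ and a real constant $\lambda$, define

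$$I_n(\theta)=\int_0^\theta u\,e^{in\theta'}d\theta',\qquad c_n=\lambda\delta_{n0}-\sqrt{\mu_n}\,I_n.$$

The physical initial state has $\lambda=1$. The contact amplitude is

$$
y(\theta)=\lambda-\int_0^\theta K(\theta-\theta')u(\theta')\,d\theta',\qquad K(\theta)=\sum_n\mu_ne^{-in\theta}=(1-e^{-i\theta})^{-1/2}. \tag{S4}
$$

The kernel is locally integrable. For bounded $\Lambda$, Eq. (S4) with $u=\Lambda s$ and $s'=\Lambda^*y$ is thus a linear Volterra system, and it has a unique continuous solution.

Next, we have

$$\sum_n\mu_n|I_n(\theta)|^2=2\,{\rm Re}\int_0^\theta d\theta'\,u^*(\theta')\int_0^{\theta'}d\theta''\,K(\theta'-\theta'')u(\theta'').$$

To justify the summation, insert a factor $e^{-n\alpha}$ and let $\alpha\to0^+$. The left side converges monotonically, and the regularized kernel is dominated by $e^{\alpha/4}|K|$. It follows that

$$\|c\|^2=\lambda^2-2\,{\rm Re}\int_0^\theta u^*y\,d\theta'. \tag{S5}$$

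Since $(|s|^2)'=2\,{\rm Re}(u^*y)$, every solution conserves $\|c\|^2+|s|^2$. By linearity, the distance between two solutions with the same control is conserved too.

Conversely, suppose that $u$ is prescribed, and that $m=1-\|c\|^2$ satisfies Eq. (6) on an interval. Define $\vartheta$ and $\Lambda$ by Eq. (7), integrating from any interior point, and set $s=\sqrt m\,e^{i\vartheta}$. Then $\Lambda s=u$ and $|\Lambda|\le\Gamma$. Equation (S5) gives $m'=2\,{\rm Re}(u^*y)$, so

$$s'=s\Big(\frac{m'}{2m}+i\vartheta'\Big)=\frac{s\,u^*y}{m}=\Lambda^*y.$$

Thus $(c,s)$ solves Eq. (3). At an endpoint where $m$ vanishes, $s$ tends continuously to zero.

### C. Error measures

Let $o=-\langle2_{\rm out}|\hat U|2_{\rm in}\rangle$, so that ${\rm Re}\,o=1-\mathcal D^2/2$ and $|o|\le1$. Only one of the four logical states sends two photons through a Kerr-phase gate, so $\mathcal E=1-|3+o|^2/16$. The inequalities $(4-\mathcal D^2/2)^2\le|3+o|^2\le16-3\mathcal D^2$ give $3\mathcal D^2/16\le\mathcal E\le\mathcal D^2/4$.

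## S2. Fast Exact Gate in a Strong Trap

Here we prove the upper bound in Eq. (13). Let $\Gamma\le1/10$, and set

$$\eta=\frac{\Gamma}{1+3\Gamma^2},\qquad\Theta=\frac\pi\eta.$$

The corresponding duration is $t_\pi(1+3g^2/8\Delta^2)$.

**Construction.** The source $u_0=\eta\sin\eta\theta$ on $[0,\Theta]$ has integral 2. For $n\ge1$, it violates Eq. (8) by

$$U_n=\int_0^\Theta u_0e^{in\theta}d\theta=\frac{\eta^2(1+e^{in\Theta})}{\eta^2-n^2},\qquad |U_n|\le\frac{2\eta^2}{0.99\,n^2}.$$

Define the real, $2\pi$-periodic function

$$p(\theta)=\frac1\pi\,{\rm Re}\sum_{n\ge1}iU_ne^{-in\theta},\qquad|p|\le1.06\,\eta^2.$$

Let $f_1$ be the function $f$ of Section 2 with $\Gamma$ replaced by $q\eta$, where $q=1/(1-2\eta)\le5/4$. Its transition from $1$ to $-1$ has length $\Theta-2\pi$. The envelope

$$\sigma(\theta)=\tfrac12\big[f_1(\theta-2\pi)-f_1(\theta)\big]$$

is nonnegative, supported in $[0,\Theta]$ and symmetric about $\Theta/2$. Its translates telescope:

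$$\sum_{k\ge0}\sigma(\theta-2\pi k)=\tfrac12\big[1-f_1(\theta)\big]. \tag{S6}$$

In particular, the sum over all translates is 1. Therefore $\int\sigma p\,e^{in\theta}d\theta=\int_0^{2\pi}p\,e^{in\theta}d\theta$, which equals $iU_n$ for $n\ge1$ and zero for $n=0$. The source

$$u=u_0+i\sigma p$$

thus satisfies Eq. (8) exactly.

**Admissibility.** Take $0<\theta\le\Theta/2$ and write $E=\sin\eta\theta$. Using $\sin q\alpha\le q\sin\alpha$ on $[0,\pi/2]$, we obtain

$$\sigma(\theta)\le\pi\max_{\theta'\le\theta}|f_1'(\theta')|\le\pi q^2\eta E.$$

Hence $|\sigma p|\le5.21\,\eta^3E$, and

$$|u|^2\le\eta^2E^2(1+0.28\,\eta^2). \tag{S7}$$

Let $B_n=\int_0^\theta\sigma p\,e^{in\theta'}d\theta'$, and fold this integral onto one period. By Eq. (S6), the folded envelope is at most $[1-f_1(\theta)]/2=\sin^2(q\eta\theta/2)\le E$. Parseval's identity for a real function then gives

$$B_0^2+2\sum_{n\ge1}|B_n|^2\le(2\pi\cdot1.06\,\eta^2E)^2\le(0.667\,\eta E)^2.$$

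Since $u_0$ increases on $[0,\theta]$, integration by parts gives $\big|\int_0^\theta u_0e^{in\theta'}d\theta'\big|\le2\eta E/n$. With $\mu_n\le1/2$, the triangle inequality yields

$$\Big(\sum_{n\ge1}|c_n|^2\Big)^{1/2}\le\Big(\frac\pi{\sqrt3}+0.334\Big)\eta E\le2.148\,\eta E.$$

Also $c_0=\cos\eta\theta-iB_0$. Therefore $m\ge E^2(1-5.07\,\eta^2)>0$, and Eq. (S7) gives

$$\frac{|u|^2}m\le\eta^2\,\frac{1+0.28\,\eta^2}{1-5.07\,\eta^2}\le\eta^2(1+6\eta^2)\le\Gamma^2\frac{1+6\Gamma^2}{(1+3\Gamma^2)^2}\le\Gamma^2.$$

For $\theta\ge\Theta/2$, Eq. (8) gives $c_n=-\delta_{n0}+\sqrt{\mu_n}\int_\theta^\Theta ue^{in\theta'}d\theta'$. The same estimates apply, because $u_0$ and $\sigma$ are symmetric and the bound on $p$ is uniform. This proves Eq. (6).

## S3. Lower Bounds on the Gate Time

**An exact gate needs $\Theta\ge2\pi$.** Suppose that Eq. (8) holds with $\Theta<2\pi$. The function

$$F(z)=\int_0^\Theta\frac{u(\theta)\,d\theta}{1-ze^{i\theta}}$$

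is analytic outside a proper arc of the unit circle, and this domain is connected. By Eq. (8), its Taylor series at the origin is the constant 2, so $F\equiv2$. This contradicts $F(z)\to0$ as $z\to\infty$. In a static trap, it follows that $T\ge\pi/\Delta$.

**An exact gate in a static trap is slower than $t_\pi$.** Choose a subinterval, of length $\Theta_1\le\Theta$, on which ${\rm Re}\,c_0$ goes from $1$ to $-1$ without taking either value in between. By normalization, $c_1=0$ at both ends. The function $J=\sqrt2\,e^{-i\theta}c_1$ obeys $J'=-iJ-u$, so $|\int J|=|\int u|=2$ on this subinterval. The Cauchy-Schwarz inequality gives $\int|c_1|^2\ge2/\Theta_1$.

Write ${\rm Re}\,c_0=\cos\alpha$, with $0\le\alpha\le\pi$. Then

$$\alpha'\sin\alpha={\rm Re}\,u\le\Gamma|s|\le\Gamma\sqrt{\sin^2\alpha-|c_1|^2},$$

so $\alpha'\le\Gamma(1-|c_1|^2/2)$. Integration gives $\pi\le\Gamma(\Theta_1-1/\Theta_1)\le\Gamma(\Theta-1/\Theta)$. Equivalently,

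$$T(T-t_\pi)\ge\frac1{4\Delta^2}. \tag{S8}$$

This completes Eq. (12). For $\Delta/g\ge5/\sqrt2$, Section S2 gives $T_*\le1.03\,t_\pi$. Equation (S8) then gives $T_*/t_\pi-1\ge g^2/(8.24\,\pi^2\Delta^2)$, which completes Eq. (13).

## S4. Optimal Error without a Trap

We work in units of $t_c$ and show that the optimal $\mathcal D$ is of order $T^{-7/4}$. Result 3 then follows from Section S1C. By Eq. (14), an interval of duration $T$ covers a range of $\theta$ of at most $2\pi-2\varepsilon$, where

$$\varepsilon=2\arctan(2w_0^2/T).$$

Equality holds when the focus is at the center.

### A. Construction

Take $\Gamma_0=2$ and a central focus. It suffices to treat large $T$, that is, small $\varepsilon$. The source

$$u_*=(1-e^{i\theta})/\pi,\qquad0\le\theta\le2\pi,$$

satisfies Eq. (8). Let $I_n$, $c$ and $m$ be its associated quantities, and put

$$b(\theta)=2\,{\rm Re}\,I_0=\frac2\pi(\theta-\sin\theta),\qquad Q(\theta)=\sum_{n\ge0}\mu_n|I_n|^2.$$

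Then $m=b-Q$.

Parseval's identity gives $\sum_{n\in\mathbb Z}|I_n|^2=2b$. Since $|I_{-1-n}|=|I_n|$, we have $\sum_{n\ge0}|I_n|^2=b$. Direct integration gives $|I_1|=(2/\pi)\sin^2(\theta/2)$, and so

$$m=\sum_{n\ge1}(1-\mu_n)|I_n|^2\ge\frac2{\pi^2}\sin^4\frac\theta2. \tag{S9}$$

Moreover, $|I_n|\le\min\{\theta^2/2\pi,\ 2\theta/\pi n\}$. Splitting the sum at $n=1/\theta$ gives $Q\le C\theta^{7/2}$ for $\theta\le1$. Finally, $u_*(-\theta)=u_*(\theta)^*$ implies the symmetry $c_n(2\pi-\theta)=-c_n(\theta)^*$.

We restrict this trajectory to $[\varepsilon,2\pi-\varepsilon]$ and multiply it by a constant $\lambda$, defined by

$$\lambda^{-2}=1-b(\varepsilon)+A\varepsilon^{7/2},\qquad A=2^{7/2}C+1.$$

Here $C$ is the constant in the bound on $Q$. The SH population becomes $\lambda^2\tilde m$, where $\tilde m=m-b(\varepsilon)+A\varepsilon^{7/2}$. We bound $\tilde m$ in two regions.

- For $\varepsilon\le\theta\le2\varepsilon$, $b$ is increasing, so $\tilde m\ge A\varepsilon^{7/2}-Q\ge\varepsilon^{7/2}\ge\sin^4(\theta/2)$.
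- For $2\varepsilon\le\theta\le\pi$ and small $\varepsilon$, we have $m\ge2b(\varepsilon)$. This follows from Eq. (S9), the limit $m/\theta^3\to1/(3\pi)$ as $\theta\to0$, and $b(\varepsilon)\le\varepsilon^3/(3\pi)$. Hence $\tilde m\ge m/2$.

By Eq. (S9) and symmetry, $\tilde m\ge\pi^{-2}\sin^4(\theta/2)$ on the whole interval. Therefore

$$\frac{|\lambda u_*|^2}{\lambda^2\tilde m}\le\frac4{\sin^2(\theta/2)}\le\Gamma(\theta)^2,$$

and Section S1B supplies an admissible control for the rescaled trajectory.

At $\theta=\varepsilon$, this trajectory is within $O(\varepsilon^{7/4})$ of the input state, because $Q(\varepsilon)$ and $\tilde m(\varepsilon)$ are $O(\varepsilon^{7/2})$ and $\lambda-1=O(\varepsilon^3)$. By symmetry, it ends equally close to the target state. Distances are conserved, so the same control acting on the true input gives $\mathcal D=O(\varepsilon^{7/4})=O(T^{-7/4})$.

### B. Converse

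Take any Gaussian pulse and any admissible control. Let $d_n=c_n^{\rm final}+\delta_{n0}$. Then

$$\int u\,e^{in\theta}d\theta=2\delta_{n0}-\frac{d_n}{\sqrt{\mu_n}},\qquad\|d\|\le\mathcal D,\qquad{\rm Re}\,d_0=\frac{\mathcal D^2}2. \tag{S10}$$

**The focus cannot be arbitrarily tight.** Since $|u|\le\Gamma(\theta)$, Eq. (S10) gives

$$2-\sqrt3\,\mathcal D\le\Big|\int u\,(1-e^{i\theta})\,d\theta\Big|\le2\Gamma_0\int_0^{2\pi}\frac{d\theta}{\sqrt{\sin(\theta/2)}}\le8\pi\Gamma_0.$$

Thus either $\mathcal D\ge1/\sqrt3$, and we are done, or $\Gamma_0\ge1/(8\pi)$. In the second case $\varepsilon\ge C'/T$ for $T\ge1$.

**The missing Gouy phase forces an error.** Shift $\theta$ so that $u$ is supported in $[\varepsilon,2\pi-\varepsilon]$. This changes only the phases of the $d_n$ with $n\ge1$. Fix a smooth, even probability density $\varrho$ supported in $[-\frac12,\frac12]$, with Fourier transform $\hat\varrho$. Define

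$$h(\theta)=\sum_{n\ge1}n\,\hat\varrho(n\varepsilon)\,e^{in\theta}.$$

Abel summation of $\sum_n nz^n=z/(1-z)^2$ shows that, on $[\varepsilon,2\pi-\varepsilon]$,

$$h(\theta)=-\int\frac{\varrho(\alpha)\,d\alpha}{4\sin^2[(\theta-\varepsilon\alpha)/2]}.$$

On this interval $h$ is real, concave and symmetric about $\pi$, with $h(\pi)\le-1/4$ and $|h(\varepsilon)|\le\pi^2/\varepsilon^2$.

We evaluate $\int uh$ in two ways. First, Eq. (S10) and the rapid decay of $\hat\varrho$ give

$$\Big|\int uh\,d\theta\Big|\le\mathcal D\Big(\sum_{n\ge1}\frac{n^2\hat\varrho(n\varepsilon)^2}{\mu_n}\Big)^{1/2}\le C\varepsilon^{-7/4}\mathcal D.$$

Second, we substitute $u=-c_0'$ and integrate by parts. Using $|c_0|\le1$ and $\int|h'|=2[h(\pi)-h(\varepsilon)]$, we find

$${\rm Re}\int uh\,d\theta\le h(\varepsilon)\Big(2-\frac{\mathcal D^2}2\Big)+2\big[h(\pi)-h(\varepsilon)\big]\le-\frac12+\frac{\pi^2\mathcal D^2}{2\varepsilon^2}.$$

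Combining the two estimates,

$$\frac12\le C\varepsilon^{-7/4}\mathcal D+\frac{\pi^2\mathcal D^2}{2\varepsilon^2}.$$

Since $\varepsilon<\pi$, this forces $\mathcal D\ge C'\varepsilon^{7/4}$. Hence $\mathcal D$ is bounded below by a constant times $T^{-7/4}$.

## S5. Imperfections

By Duhamel's formula, a Hermitian perturbation $\hat W$ changes the final state by at most $\int_0^T\|\hat W\psi(t)\|\,dt$, where $\psi$ is the unperturbed trajectory. We apply this to the window protocol in a static trap.

**Finite depth.** Replace $V$ by $\min\{V,N\Delta\}$. For each integer $k\ge1$, the change in the potential is at most $V^k/(N\Delta)^{k-1}$. Moreover, $V(\xi_1)+V(\xi_2)=\Delta(\Delta X^2+\zeta/2)$, and $\Phi$ is Gaussian. Therefore

$$\|\hat W\psi\|\le C_k\,\Delta N^{1-k}\big(1+\|\zeta^k\varphi\|\big).$$

For a function $G$ on $[0,2\pi]$, define

$$G_n=\frac1{2\pi}\int_0^{2\pi}G(\alpha)e^{-in\alpha}d\alpha,\qquad\mathcal M[G]=\chi_0\sum_{n\ge0}G_nL_n^{(-1/2)}(\zeta).$$

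Then $\|\mathcal M[G]\|$ is at most the root-mean-square value of $G$. Equations (10) and (S3) give $\varphi=\mathcal M[G]$ with $G(\alpha)=f(\theta-\alpha)$.

By the Laguerre recurrence, multiplication by $\zeta$ replaces $G_n$ with $(2n+\frac12)G_n-nG_{n-1}-(n+\frac12)G_{n+1}$. Equivalently,

$$\zeta\,\mathcal M[G]=\mathcal M\Big[-i\,\partial_\alpha\big((2-2\cos\alpha)G\big)+\tfrac12(1-e^{-i\alpha})G\Big].$$

There are no boundary terms, because $2-2\cos\alpha$ vanishes at both ends. Iterating gives $\|\zeta^k\varphi\|\le C_k\max_{j\le k}\|f^{(j)}\|_\infty$, and hence

$$\mathcal D\le C_k\,\Delta T\,N^{1-k}\max_{j\le k}\|f^{(j)}\|_\infty,$$

where $C_k$ depends only on $k$ and $\nu$. The Gaussian one-photon state is perturbed by no more than the same order.

The cosine trajectory allows $k=2$. Every $k$ is allowed if $f$ is the cosine of a smooth angle that rises from $0$ to $\pi$ with slope at most $\Gamma$. Such an $f$ still satisfies Eq. (11), at an arbitrarily small cost in time.

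**Dispersion mismatch.** The perturbation of the SH is $\hat W=\tfrac12\delta\rho\,\hat k^2+v\hat k$, where $\hat k=-i\partial_X$. Its mean value in $\Phi$ is removed by retuning the phase mismatch. Since $\|\hat k\Phi\|=\sqrt\Delta$ and $\|(\hat k^2-\Delta)\Phi\|=\sqrt2\Delta$, the bound in Section 4 follows.

**Loss.** The evolution conditioned on no loss contains the term $-\frac i2(\kappa_a\hat N_a+\kappa_b\hat N_b)$. For $\kappa_b=2\kappa_a$, this is proportional to the conserved quantity $\hat N_a+2\hat N_b$. With equal loss on all rails, it multiplies every logical state by the same factor. Otherwise, the remainder is a bounded perturbation, and it changes the rescaled state by at most $e^{|\kappa_b-2\kappa_a|T/2}-1$.
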